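\documentclass[12pt,fleqn]{article}

\usepackage{amssymb,amsmath}
\usepackage[margin=1 in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Generalized parabolic cylindrical systems in magnetic fields: arbitrary dimension, quantization and absence of superintegrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kub\r{u}, Marchesiello and \v{S}nobl found three families of classical integrable systems in a magnetic field in three dimensions, with integrals of generalized parabolic cylindrical type. We show that, whenever the polynomial part of the field is nonconstant, they are the lowest members of two families defined on the Euclidean space of every dimension $n\geq3$. The $n$ commuting integrals are explicit and of order at most three. All the systems are quantum integrable with unchanged fields. Their variables separate on the phase space, and the motion reduces to hyperelliptic quadratures. We also prove that the three-dimensional systems with this property are never superintegrable with integrals polynomial in the momenta, whatever the order of the integrals.
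\end{abstract}

\noindent{\it Keywords}: integrability, superintegrability, magnetic field, generalized parabolic cylindrical, Gaudin model, separation of variables

\section{Introduction}

This article extends the integrable systems with magnetic field found in \cite{KMS24} to higher dimensions and to quantum mechanics, and it addresses the question of their superintegrability. We consider time-independent Hamiltonians
\begin{equation}\label{H}
H=\tfrac12\big(\vec p+\vec A(\vec x)\big)^2+W(\vec x)
\end{equation}
on the Euclidean space $\mathbb{E}_n$. Such a system is \textit{integrable} if it has $n$ functionally independent integrals in involution, $H$ being one of them. It is \textit{superintegrable} if it has a further independent integral. We call it \textit{quantum integrable} if the operator \eqref{H}, with $\vec p=-i\hbar\nabla$, is one of $n$ commuting formally self-adjoint differential operators with independent classical limits.

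With a magnetic field, separation on the configuration space requires a first order integral \cite{Benenti}, and quadratic integrals need not come from separating coordinates. The possible leading terms of a commuting pair in $\mathbb{E}_3$ were listed in \cite{MS22}, and systems realizing several of the nonstandard classes were found in \cite{KMS23,Hoque}. For the generalized parabolic cylindrical class, Kub\r{u}, Marchesiello and \v{S}nobl obtained three new families \cite[Sections 3.1, 4.1 and 4.2]{KMS24}, which we call systems I, II and III. The first two have a linear magnetic field and a quartic potential, and the third also contains exponentials. Their results are classical and three-dimensional. They do not integrate the equations of motion, and they leave the search for additional integrals open.

Related questions have been studied for other systems. Planar systems with a parabolic integral were constructed in \cite{Pucacco}, and their quadratic superintegrability was recently examined in \cite{Ekelchik}. Quantum integrability in a magnetic field, where the fields may need corrections depending on $\hbar$, was studied for Cartesian, polar and cylindrical integrals in \cite{Berube,KS}. Separation variables for some magnetic systems in $\mathbb{E}_3$ were obtained from Haantjes geometry in \cite{KRTT}.

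In each of the systems I--III the polynomial part of the field component $B^z$ has the form $6\kappa y+b_z$. We assume $\kappa\neq0$ throughout. For I and II this only excludes the constant field; for III it is the condition $b_y\neq0$ in the notation of \cite{KMS24}. We prove the following.
\begin{enumerate}
\item For every $n\geq3$ the systems \eqref{cyc} and \eqref{expA}--\eqref{expW} on $\mathbb{E}_n$ are integrable, with integrals of order at most three. For $n=3$ the integrals are at most quadratic, and the two families contain the systems I--III.
\item All these systems are quantum integrable, with no correction to $\vec A$ or $W$.
\item They admit explicit separation variables on the phase space.
\item For no values of the parameters does any of the systems I--III have four independent integrals polynomial in the momenta. No bound on the order is assumed.
\end{enumerate}

Our construction uses the $\mathfrak{sl}(2)$ Gaudin algebra \cite{Gaudin,Sklyanin}, with a double pole as in the irregular models of \cite{FFT}. The polynomial potentials and the separation variables are built as for the natural systems separable in paraboloidal coordinates, which were treated by Eilbeck, Enol'skii, Kuznetsov and Tsiganov \cite{EEKT}. The idea of obtaining electromagnetic Hamiltonians from natural ones by canonical transformations goes back at least to Hietarinta \cite{Hietarinta}. Our contribution to this scheme is the realization \eqref{triple0}--\eqref{triplestar} of the generators at one pole, which keeps the kinetic energy Euclidean and produces the fields of \cite{KMS24}. The proof of the last statement adapts Poincar\'e's argument on the multipliers of periodic orbits, see \cite{Kozlov}.

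The article is organized as follows. Section \ref{sec fam} introduces the two families. In Section \ref{sec int} we construct their classical and quantum integrals and separate the variables. Section \ref{sec super} excludes superintegrability, and Section \ref{sec concl} summarizes the results and their limits. Appendix \ref{app} identifies the systems I--III within our families.

\section{The cyclic and exponential families}\label{sec fam}

Let $k=n-3\geq0$. We denote the Cartesian coordinates by $(x,y,z,r_1,\ldots,r_k)$ and the momenta by $(p_x,p_y,p_z,p_1,\ldots,p_k)$. All parameters are real. The constants $\lambda_1,\ldots,\lambda_k$ are distinct and nonzero, and we put $\lambda_0=0$. Both families are built from the functions
\begin{align}
A_0={}&x^2+3y^2-2gy+\tfrac12\sum_{j=1}^k r_j^2,\label{A0}\\
W_0={}&-\tfrac12(x^2+y^2)(x^2+5y^2-4gy+2\rho)+2\theta x+\delta(y-g)\notag\\
&+\sum_{j=1}^k\Big(\tfrac12(\lambda_j^2+2\lambda_jy-x^2)r_j^2+\frac{\gamma_j}{r_j^2}\Big).\label{W0}
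\end{align}
Notice that $W_0$ is affine in $\rho,\theta,\delta$. We write the vector potential as a 1-form.

The \textit{cyclic family} is
\begin{equation}\label{cyc}
\begin{split}
&A=A_0\,\dd x+A_z\,\dd z,\qquad A_z=-\rho_1(x^2+y^2)+2\theta_1x+\delta_1(y-g),\\
&W=W_0\big|_{(\rho,\theta,\delta)=(\rho_0,\theta_0,\delta_0)}-\tfrac12A_z^2 .
\end{split}
\end{equation}

The \textit{exponential family} involves $m=m_0\ee^{z/\beta}$ and $\nu=\nu_0\ee^{-z/\beta}$, where $\beta\neq0$ and where we require $\nu_0=0$ if $k\geq1$. It reads
\begin{align}
A={}&(A_0-m+\nu y)\,\dd x-\nu x\,\dd y+2\beta x\,\dd z,\label{expA}\\
W={}&W_0\big|_{\theta=0}-2\beta^2x^2+m(A_0+\rho+2\beta^2)-\tfrac12m^2+m\nu y\notag\\
&+\tfrac12\nu^2(\beta^2-x^2-y^2)+\nu\big((x^2+y^2)(g-2y)+2\beta^2y+\tfrac12\delta\big).\label{expW}
\end{align}

Each new coordinate $r_j$ is coupled to the others by the component $r_j\,\dd r_j\wedge\dd x$ of the magnetic field and by the potential. For $k=0$, up to a dilation, a translation and a gauge transformation, the systems I and II belong to the cyclic family with $(\rho_1,\theta_1,\delta_1)\neq0$, and the system III is the exponential family. This is verified in Appendix \ref{app}.

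To treat both families at once, we define
\begin{align}
H_0={}&\tfrac12(p_x+A_0)^2+\tfrac12p_y^2+\tfrac12\sum_{j=1}^kp_j^2+W_0+M+2yN,\label{H0}\\
K={}&\theta^2-M(p_x-\rho)+N\big(2(yp_x-xp_y)+2(y-g)(y^2-x^2)+\delta+N\big).\label{K}
\end{align}
In the cyclic family the symbols in these formulas stand for
\begin{equation}\label{subcyc}
(\rho,\theta,\delta)=(\rho_0,\theta_0,\delta_0)+(\rho_1,\theta_1,\delta_1)p_z,\qquad M=N=0,
\end{equation}
and in the exponential family for
\begin{equation}\label{subexp}
\theta=\beta p_z,\qquad M=2\beta^2m,\qquad N=\beta^2\nu,
\end{equation}
with $\rho,\delta$ constant. Expanding the square in \eqref{H}, we obtain in the two cases, respectively,
\begin{equation}\label{Hsplit}
H=H_0+\tfrac12p_z^2,\qquad H=H_0+\frac{K}{2\beta^2}.
\end{equation}
These identities also hold for the operators. Indeed, $\tfrac12(p_x+A_0)^2$ is kept as a square in \eqref{H0}, and every other term of $H_0$ and $K$ is a product of commuting factors.

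\section{Integrals of motion}\label{sec int}

We carry out the classical and the quantum computation together. The symbol $\{a,b\}$ denotes either the Poisson bracket or $(i\hbar)^{-1}[a,b]$, and $a\circ b=\frac12(ab+ba)$. In both cases the bracket is a derivation of the product $\circ$, and
\begin{equation}\label{assoc}
a\circ(b\circ c)-c\circ(b\circ a)=\tfrac14[[a,c],b].
\end{equation}
The classical formulas correspond to $\hbar=0$.

\subsection{The current algebra}

We introduce the triples
\begin{align}
&e_j=\tfrac12r_j^2,&&d_j=-\tfrac12r_j\circ p_j,&&f_j=\tfrac12p_j^2+\gamma_jr_j^{-2},\quad j=1,\ldots,k,\label{triplej}\\
&e_0=p_x-\rho,&&d_0=x\circ e_0+\theta,&&f_0=x^2\circ e_0+2\theta x+M,\label{triple0}\\
&e_*=N,&&d_*=Nx,&&f_*=Nx^2.\label{triplestar}
\end{align}
Both \eqref{subcyc} and \eqref{subexp} give $\{\theta,M\}=-M$ and $\{\theta,N\}=N$. It follows that the triples with indices $0,\ldots,k$ commute with one another and that each satisfies
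\begin{equation}\label{sl2}
\{d,e\}=e,\qquad\{f,d\}=f,\qquad\{f,e\}=2d .
\end{equation}
The bracket of a generator with index $0$ and a starred generator obeys the same rule with a starred result. For example, $\{d_0,e_*\}=\{d_*,e_0\}=e_*$ and $\{d_0,d_*\}=0$. All other brackets of the starred generators vanish.

Let
\begin{equation}
e(\lambda)=\frac{e_*}{\lambda^2}+\sum_{j=0}^k\frac{e_j}{\lambda-\lambda_j},
\end{equation}
define $d(\lambda)$ and $f(\lambda)$ in the same way, and put
\begin{equation}\label{UVY}
U_\lambda=\lambda+g-y-\tfrac12e(\lambda),\qquad V_\lambda=p_y-d(\lambda),\qquad Y_\lambda=2f(\lambda).
\end{equation}
The relations \eqref{sl2} become $\{U_\lambda,U_\mu\}=\{V_\lambda,V_\mu\}=\{Y_\lambda,Y_\mu\}=0$ and
\begin{equation}\label{gaudin}
\{V_\lambda,U_\mu\}=\frac{U_\lambda-U_\mu}{\lambda-\mu},\quad
\{Y_\lambda,V_\mu\}=\frac{Y_\lambda-Y_\mu}{\lambda-\mu},\quad
\{U_\lambda,Y_\mu\}=2\,\frac{V_\lambda-V_\mu}{\lambda-\mu}.
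\end{equation}
For such currents the quantities $T^0_\lambda=V_\lambda^2+U_\lambda\circ Y_\lambda$ are known to commute \cite{Gaudin,Sklyanin}. We recall the proof, since one of its steps is needed below. From \eqref{gaudin},
\begin{align}
(\lambda-\mu)\{T^0_\lambda,U_\mu\}={}&2(U_\lambda\circ V_\mu-V_\lambda\circ U_\mu),\label{TU}\\
(\lambda-\mu)\{T^0_\lambda,V_\mu\}={}&Y_\lambda\circ U_\mu-U_\lambda\circ Y_\mu,\notag\\
(\lambda-\mu)\{T^0_\lambda,Y_\mu\}={}&2(V_\lambda\circ Y_\mu-Y_\lambda\circ V_\mu).\notag
\end{align}
The six resulting terms of $\{T^0_\lambda,T^0_\mu\}$ pair up according to \eqref{assoc}. Using \eqref{gaudin} at coinciding arguments, we find
\begin{equation}
\begin{split}
(\lambda-\mu)\{T^0_\lambda,T^0_\mu\}={}&\tfrac12\big([[V_\mu,U_\mu],Y_\lambda]+[[Y_\mu,V_\mu],U_\lambda]+[[U_\mu,Y_\mu],V_\lambda]\big)\\
={}&-\tfrac12\hbar^2\,\pd_\mu\big(\{U_\mu,Y_\lambda\}+\{Y_\mu,U_\lambda\}+2\{V_\mu,V_\lambda\}\big)=0 .
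\end{split}
\end{equation}

\subsection{The commuting family}

Let $\mathcal U$ be the commutative algebra generated by $y,e_0,\ldots,e_k,N$ and the central quantities $\rho,\delta$. We expand $U_\sigma^{-1}$ at $\sigma=\infty$ as a formal series with coefficients in $\mathcal U$, and $\res$ denotes the coefficient of $\sigma^{-1}$. We put
\begin{equation}\label{PQ}
P(\lambda)=(2\lambda^2+2g\lambda+\rho)^2+2\delta\lambda,\qquad
Q_\lambda=\res\frac{P(\sigma)}{(\sigma-\lambda)U_\sigma},
\end{equation}
so that $Q_\lambda$ is the polynomial part of $P(\lambda)/U_\lambda$. Our generating function is
\begin{equation}\label{T}
T_\lambda=T^0_\lambda-U_\lambda Q_\lambda .
\end{equation}

We have $\{V_\lambda,\mathcal U\}\subset\mathcal U$, so \eqref{assoc} gives $a\circ(b\circ V_\lambda)=(ab)\circ V_\lambda$ for $a,b\in\mathcal U$. The sums of terms $a\circ V_\lambda$ therefore form a $\mathcal U$-module. By \eqref{TU}, the map $a\mapsto\{T^0_\lambda,a\}$ is a derivation of $\mathcal U$ with values in this module. Hence the usual quotient rule applies in the quantum case too, and it yields
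\begin{equation}
\frac12\Big\{T^0_\lambda,\frac{U_\mu U_\sigma^{-1}}{\sigma-\mu}\Big\}
=\frac{(U_\mu U_\sigma^{-1})\circ V_\lambda}{(\lambda-\mu)(\lambda-\sigma)}
+\frac{(U_\lambda U_\sigma^{-1})\circ V_\mu}{(\mu-\lambda)(\mu-\sigma)}
+\frac{(U_\lambda U_\mu U_\sigma^{-2})\circ V_\sigma}{(\sigma-\lambda)(\sigma-\mu)} .
\end{equation}
The right-hand side is symmetric in $\lambda$ and $\mu$. Multiplying by $P(\sigma)$ and taking the residue, we get $\{T^0_\lambda,U_\mu Q_\mu\}=\{T^0_\mu,U_\lambda Q_\lambda\}$. Since $\mathcal U$ is commutative, we conclude that
\begin{equation}\label{TT}
\{T_\lambda,T_\mu\}=0 .
\end{equation}

It remains to find the Hamiltonian among the coefficients of $T_\lambda$. Let
\begin{equation}
\eta=y-g,\qquad \bar e=\sum_{j=0}^ke_j,\qquad \phi(\lambda)=\lambda^2+2y\lambda+3y^2-2gy+\rho .
\end{equation}
The polynomial part of $P(\lambda)/(\lambda-\eta)^2$ is $4\phi(\lambda)$. In the expansion $U_\lambda^{-1}=\sum_{s\geq0}(e(\lambda)/2)^s(\lambda-\eta)^{-s-1}$ only the terms with $s\leq2$ contribute to the following two quantities:
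\begin{align}
Q_\lambda={}&\frac{P(\lambda)-P(\eta)}{\lambda-\eta}+2N+2\sum_{j=0}^k(\lambda+\lambda_j+2y)e_j,\label{Q}\\
\res\frac{P(\sigma)}{U_\sigma}={}&P(\eta)+2\sum_{j=0}^k\phi(\lambda_j)e_j+4yN+\bar e^{\,2}.\label{resP}
\end{align}
At infinity we have
\begin{equation}
T_\lambda=-P(\lambda)+p_y^2+2\sum_{j=0}^kf_j+\res\frac{P(\sigma)}{U_\sigma}+O(\lambda^{-1}).
\end{equation}
The terms following $-P(\lambda)$ add up to $2H_0$. To see this, insert \eqref{triplej}, \eqref{triple0} and \eqref{resP}, and complete the square in $\bar e$ by means of
\begin{equation}
\begin{split}
&\bar e+\phi(0)+x^2=p_x+A_0,\\
&P(\eta)-(\phi(0)+x^2)^2=-(x^2+y^2)(x^2+5y^2-4gy+2\rho)+2\delta(y-g).
\end{split}
\end{equation}

We next look at the poles. For $j\geq1$ the coefficient of $(\lambda-\lambda_j)^{-2}$ is the constant $C_j=d_j^2-e_j\circ f_j=\frac3{16}\hbar^2-\frac12\gamma_j$. At $\lambda=0$ the coefficient of $\lambda^{-4}$ vanishes, and that of $\lambda^{-3}$ is
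\begin{equation}
2d_0\circ d_*-e_0\circ f_*-e_*\circ f_0=-MN,
\end{equation}
which is also constant. Recalling that $N\neq0$ occurs only for $k=0$, we find that the coefficient of $\lambda^{-2}$ is
\begin{equation}
d_0^2-e_0\circ f_0-2p_yd_*+2(g-y)f_*+\tfrac12NQ_0=K+\tfrac14\hbar^2 .
\end{equation}
Here we used $d_0^2-e_0\circ f_0=\theta^2-Me_0+\frac14\hbar^2$ and, for $k=0$, $\frac12Q_0=2y^2(y-g)+\delta+N+2yp_x$. Altogether,
\begin{equation}\label{Tfrac}
T_\lambda=-P(\lambda)+2H_0+\sum_{j=0}^k\frac{I_j}{\lambda-\lambda_j}+\sum_{j=1}^k\frac{C_j}{(\lambda-\lambda_j)^2}+\frac{K+\frac14\hbar^2}{\lambda^2}-\frac{MN}{\lambda^3}.
\end{equation}
For $N=0$ the residues are
\begin{equation}\label{Ij}
I_j=-2d_jp_y+2(\lambda_j+g-y)f_j+\tfrac12e_jQ_{\lambda_j}+\sum_{\substack{l=0\\ l\neq j}}^k\frac{2d_jd_l-e_jf_l-f_je_l}{\lambda_j-\lambda_l},
\end{equation}
and for $k=0$ with arbitrary $N$ we have
\begin{equation}\label{I0}
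I_0=-2d_0p_y+2(g-y)f_0+\tfrac12e_0Q_0+2f_*+\tfrac12N\,\pd_\lambda Q_\lambda\big|_{\lambda=0}.
\end{equation}

Let $J=p_z$ in the cyclic family, where $z$ does not occur in $T_\lambda$, and let $J=K$ in the exponential family. By \eqref{Hsplit}, \eqref{TT} and \eqref{Tfrac}, the $n$ quantities
\begin{equation}\label{family}
H,\quad J,\quad I_0,\ \ldots,\ I_k
\end{equation}
commute, both classically and as operators. The operators are formally self-adjoint because all products are symmetrized.

Cubic terms in the momenta arise only from $e_0f_j$ with $j\geq1$ in the last sum in \eqref{Ij}. They cancel in $I_0+\cdots+I_k$, which is quadratic, and they are absent for $k=0$. In the exponential family with $k=0$ the leading terms of $I_0$ and $K$ are $-2(xp_y-yp_x)p_x-2\beta p_yp_z$ and $\beta^2p_z^2$, which is the generalized parabolic cylindrical structure.

\subsection{Separation of variables and independence}

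We now set $\hbar=0$ and work locally on the complexified phase space. The function $U_\lambda$ has $L$ zeros $u_1,\ldots,u_L$, where $L=k+2$ if $N=0$ and $L=3$ if $N\neq0$. They are simple at a generic point, because the coefficients $y,e_j$ (and $N$, if present) are independent functions. Following \cite{Sklyanin,EEKT}, we put $v_i=V_{u_i}$.

Clearly $\{u_i,u_l\}=0$. Differentiating $U_{u_l}=0$ and using \eqref{gaudin}, we get
\begin{equation}
\{V_\lambda,u_l\}=-\frac{U_\lambda}{(\lambda-u_l)\,U'_{u_l}} .
\end{equation}
At $\lambda=u_i$ the right-hand side equals $-\delta_{il}$. Together with $\{V_\lambda,V_\mu\}=0$ this implies
\begin{equation}
\{u_i,v_l\}=\delta_{il},\qquad\{v_i,v_l\}=0 .
\end{equation}
Setting $\lambda=u_i$ in \eqref{T} gives the separation relations
\begin{equation}\label{sep}
v_i^2=T_{u_i},\qquad i=1,\ldots,L,
\end{equation}
where $T$ is expressed through the integrals by \eqref{Tfrac}.

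If $N\neq0$, the pairs $(u_i,v_i)$ form a complete set of canonical coordinates. The relations \eqref{sep} are linear in $H_0,I_0,K$, and their matrix is invertible because a nonzero combination of $1,u^{-1},u^{-2}$ has at most two zeros. Differentiating with respect to the $v_i$ shows that these three functions are independent.

If $N=0$, the function $J$ commutes with $U_\lambda$ and $V_\lambda$; in the exponential family it is the Casimir element of the triple \eqref{triple0}. Hence $\dd J$ is independent of the $\dd u_i,\dd v_i$. The relations \eqref{sep} are linear in $H_0,I_0,\ldots,I_k$, and their matrix is invertible because a nonzero combination of $1$ and the $(u-\lambda_j)^{-1}$ has at most $k+1$ zeros. Differentiating with respect to the $v_i$ at fixed $u_i$ and $J$ again gives independence.

The Hamilton--Jacobi equation in the variables $u_i$ is solved by
\begin{equation}
S=\sum_{i=1}^L\int^{u_i}\sqrt{T_u}\,\dd u .
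\end{equation}
For $N=0$ the value of $J$ enters as a parameter, and the variable conjugate to it follows by one more quadrature. For $k=0$ the $u_i$ are the nonzero roots of
\begin{equation}
u^3-(y-g)u^2-\tfrac12(p_x-\rho)u-\tfrac12N=0 .
\end{equation}
They depend on $p_x$, so they are not coordinates on the configuration space. The curve $v^2=T_u$ has genus at most two for the systems I and II, and at most three for the system III.

We have thus proved the first three statements of the Introduction: \textit{for every $n\geq3$ the systems \eqref{cyc} and \eqref{expA}--\eqref{expW} are classically and quantum integrable with the integrals \eqref{family}, and they separate according to \eqref{sep}.}

\section{Absence of superintegrability}\label{sec super}

In this section $k=0$, and in the cyclic family we assume $(\rho_1,\theta_1,\delta_1)\neq0$. An integral now means a classical integral polynomial in the momenta, with coefficients smooth on a connected open subset of $\mathbb{E}_3$. We first extend the integrals to the complex phase space and then exhibit complex orbits near which there cannot be four independent ones.

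\subsection{Form of the integrals}

Let $\mathcal R=\mathbb C[x,y,z]$ in the cyclic family and $\mathcal R=\mathbb C[x,y,z,\ee^{\pm z/\beta}]$ in the exponential one. We claim that the coefficients of every integral $F$ lie in $\mathcal R$.

Write $F=\sum F_j$ with $F_j$ homogeneous of degree $j$ in the momenta. The terms of degree $j+1$ in $\{F,H\}=0$ give $(\vec p\cdot\nabla)F_j=G_j$, where $G_j$ is built from $F_{j+1}$, $F_{j+2}$ and the fields. By descending induction we may assume that $G_j$ has coefficients in $\mathcal R$. For an auxiliary vector $\vec q$ we have
\begin{equation}
(\vec p\cdot\pd_{\vec q})\,(\vec q\cdot\nabla)^{j+1}F_j=(j+1)(\vec q\cdot\nabla)^jG_j .
\end{equation}
The operator $\vec p\cdot\pd_{\vec q}$ is the raising operator of the natural $\mathfrak{sl}(2)$ action on polynomials in $(\vec q,\vec p)$. It is injective on polynomials of bidegree $(j+1,j)$, which have weight $-1$. Hence all derivatives of order $j+1$ of the coefficients of $F_j$ lie in $\mathcal R$. Since $\mathcal R$ is closed under integration in each variable, the claim follows.

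In particular, $F$ is entire on $\mathbb C^6$. Let $\mathcal S$ be the translation $z\mapsto z+\tau$, where $\tau\neq0$ is arbitrary in the cyclic family and $\tau=2\pi i\beta$ in the exponential one. It preserves $H$ and fixes the exponentials, so $\mathcal S^*$ maps integrals to integrals and
\begin{equation}\label{unip}
(\mathcal S^*-1)^dF=0\qquad\text{for large }d .
\end{equation}

\subsection{The return map}\label{sec map}

Let $C=p_z$ in the cyclic family and $C=H$ in the exponential one. Where $\dot z\neq0$, we use $\xi=(x,y,p_x,p_y)$ and $z$ as coordinates on a level set of $C$, and $z$ as the independent variable. Integrating along the segment from $z=0$ to $z=\tau$ defines a local holomorphic symplectic map $\Pi:\xi(0)\mapsto\xi(\tau)$. We call a fixed point of $\Pi$ \textit{nonresonant} if its multipliers $\chi_1^{\pm1},\chi_2^{\pm1}$ satisfy $\chi_1^{l_1}\chi_2^{l_2}\neq1$ for all integer pairs $(l_1,l_2)\neq(0,0)$.

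Let $\hat F$ be the restriction of an integral $F$ to $z=0$ and to the chosen level of $C$. Conservation of $F$ means $\Pi^*\widehat{\mathcal S^*F}=\hat F$. Therefore, by \eqref{unip}, the germ of $\hat F$ at a fixed point is annihilated by a power of $\Pi^*-1$.

By the Poincar\'e--Dulac theorem \cite{Arnold}, a germ of a diffeomorphism with diagonalizable linear part commutes with that linear part in suitable formal coordinates. At a nonresonant fixed point the multipliers are distinct, so the theorem applies. Let $a_1,b_1,a_2,b_2$ be such coordinates, corresponding to $\chi_1,\chi_1^{-1},\chi_2,\chi_2^{-1}$. On each space of jets, the linear part of $\Pi$ induces the semisimple part of $\Pi^*$. A series annihilated by a power of $\Pi^*-1$ is thus invariant under the linear part, and by nonresonance it is a series in $a_1b_1$ and $a_2b_2$. It follows that for any three integrals
\begin{equation}\label{wedge}
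\dd\hat F_1\wedge\dd\hat F_2\wedge\dd\hat F_3=0\qquad\text{near a nonresonant fixed point.}
\end{equation}

Suppose now that four independent integrals exist. We can choose three of them so that $\Omega=\dd C\wedge\dd F_1\wedge\dd F_2\wedge\dd F_3$ is not identically zero. This form is invariant under the flow and annihilated by the Hamiltonian vector field, which is generically transversal to $\Sigma=\{z=0\}\simeq\mathbb C^5$. The pullback of $\Omega$ to $\Sigma$ is therefore nonzero. It has polynomial coefficients, so its zero set has only finitely many irreducible components of dimension four. By \eqref{wedge}, each nonresonant fixed point gives such a component, contained in the corresponding level of $C$.

Hence \textit{it suffices to find nonresonant fixed points on infinitely many levels of $C$.}

\subsection{A planar model}\label{sec planar}

For large $C$ the motion is governed by the planar Hamiltonian
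\begin{equation}\label{h}
\begin{split}
&h=\tfrac12(p_x+x^2+3y^2)^2+\tfrac12p_y^2+W_*,\\
&W_*=-\tfrac12(x^2+y^2)(x^2+5y^2+2\rho)+2\theta x+\delta y,
\end{split}
\end{equation}
with real constants $\rho,\theta,\delta$. Each complex critical point of $W_*$ gives an equilibrium with zero velocity. The magnetic field is $-6y$, so the eigenvalues $\pm s_1,\pm s_2$ of the linearized system solve $s^4+(\Delta W_*+36y^2)s^2+D=0$. Here
\begin{equation}
\begin{split}
&\Delta W_*+36y^2=-12x^2-4\rho,\\
&D=\det\operatorname{Hess}W_*=(6x^2+6y^2+2\rho)(6x^2+30y^2+2\rho)-144x^2y^2 .
\end{split}
\end{equation}
If $D\neq0$, then
\begin{equation}
\Gamma:=\Big(\frac{s_1}{s_2}+\frac{s_2}{s_1}\Big)^2=\frac{(12x^2+4\rho)^2}{D}.
\end{equation}
A real ratio $s_1/s_2$ would imply $\Gamma\geq4$. In each of the following three cases we find an equilibrium with $D\neq0$ and $\Gamma<4$, and thus with a nonreal ratio.
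\begin{enumerate}
\item[(a)] If $\rho\neq0$ and $\theta=\delta=0$, take $x=0$ and $y^2=-\rho/5$. Then $D=-16\rho^2/5$ and $\Gamma=-5$.
\item[(b)] If $\rho=0$ and $\delta\neq0$, take a point where $W_*$ attains its maximum on $\mathbb R^2$. There $y\neq0$, because $\pd_yW_*(x,0)=\delta$. Hence $D=36(x^4+2x^2y^2+5y^4)>0$ and $\Gamma=144x^4/D<4$.
\item[(c)] If $\rho=\delta=0$ and $\theta\neq0$, take $x^3=-5\theta/4$ and $y^2=-3x^2/5$. Then $D=288x^4/5$ and $\Gamma=5/2$.
\end{enumerate}
Such an equilibrium is nondegenerate, so it persists under small perturbations, and the ratio stays nonreal. Below we use the scaled variables $\xi'$ given by
\begin{equation}\label{scale}
(x,y)=\varepsilon^{-1}(x',y'),\qquad(p_x,p_y)=\varepsilon^{-2}(p_x',p_y').
\end{equation}

\subsection{Coordinate $z$ cyclic}

If $\rho_1\neq0$, we take $p_z=\varepsilon^{-2}$. As $\varepsilon\to0$, the function $\varepsilon^4H_0$ tends to $h(\xi')$ with $(\rho,\theta,\delta)=(\rho_1,0,0)$, which is case (a). At the perturbed equilibrium, $\dot z=p_z+A_z$ satisfies $\varepsilon^2\dot z\to1+\rho_1^2/5$.

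If $\rho_1=0$, we take $p_z=\varepsilon^{-3}$. The limit is then $h(\xi')$ with $(\rho,\theta,\delta)=(0,\theta_1,\delta_1)$, which is case (b) or (c), and $\varepsilon^3\dot z\to1$.

In both cases, for every small $\varepsilon>0$ the planar motion has an equilibrium with $\dot z\neq0$ and with eigenvalues $\pm s_1,\pm s_2$ of nonreal ratio. It is a fixed point of $\Pi$ with multipliers $\exp(\pm\tau s_j/\dot z)$. Since $l_1s_1+l_2s_2\neq0$ for all integer pairs $(l_1,l_2)\neq(0,0)$, it is nonresonant for all $\tau$ outside a countable set. The criterion of Section \ref{sec map} is therefore met.

\subsection{Coordinate $z$ in the exponentials}

Here $\tau=2\pi i\beta$ is fixed, and we vary the energy instead. By \eqref{H0}, \eqref{K} and \eqref{Hsplit},
\begin{equation}
H=\tfrac12p_z^2+2\beta xp_z+\tilde H(\xi,z).
\end{equation}
Give $x,y$ the weight $1$ and $p_x,p_y$ the weight $2$. Then $\tilde H$ is the sum of $h|_{\rho=\theta=\delta=0}$ and of terms of weight at most three whose coefficients are entire in $z$. On the level $H=\frac12\varepsilon^{-6}$ we solve for
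\begin{equation}
p_z=-2\beta x+\varepsilon^{-3}\sqrt{1+\varepsilon^6(4\beta^2x^2-2\tilde H)}
=\varepsilon^{-3}-\varepsilon^{-1}\big(h(\xi')+O(\varepsilon)\big),
\end{equation}
where now $(\rho,\theta,\delta)=(0,\beta,0)$ in $h$. This is case (c). The remainder is holomorphic in $(\xi',z,\varepsilon)$ for bounded $\xi',z$ and small $\varepsilon$, and $\dot z=p_z+2\beta x\neq0$ there.

The evolution in $z$ has the Hamiltonian $-p_z$, and \eqref{scale} multiplies the symplectic form by $\varepsilon^{-3}$. Denoting the Hamiltonian vector field of $h$ by $Z_h$, we obtain
\begin{equation}
\frac{\dd\xi'}{\dd z}=\varepsilon^2\big(Z_h(\xi')+O(\varepsilon)\big),\qquad
\Pi(\xi')=\xi'+2\pi i\beta\,\varepsilon^2\big(Z_h(\xi')+O(\varepsilon)\big).
\end{equation}
The implicit function theorem, applied to $\varepsilon^{-2}(\Pi(\xi')-\xi')$ at the equilibrium (c), gives a fixed point depending holomorphically on $\varepsilon$. The eigenvalues $\pm s_1,\pm s_2$ are simple and $\Pi$ is symplectic. The multipliers are therefore $\chi_j^{\pm1}$ with
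\begin{equation}
\chi_j=\exp\big(2\pi i\beta\,\varepsilon^2s_j(\varepsilon)\big),\qquad s_j(0)=s_j,
\end{equation}
where the $s_j(\varepsilon)$ are holomorphic. A resonance means that $\beta\varepsilon^2(l_1s_1(\varepsilon)+l_2s_2(\varepsilon))$ is an integer. For $(l_1,l_2)\neq(0,0)$ this function has a zero of order exactly two at $\varepsilon=0$, so it is nonconstant. Resonances thus occur for only countably many $\varepsilon$, and the criterion of Section \ref{sec map} is met again.

This proves the last statement of the Introduction: \textit{for $\kappa\neq0$ and all values of the other parameters, any four integrals of the system I, II or III that are polynomial in the momenta are functionally dependent.}

\section{Conclusions}\label{sec concl}

We have embedded the three generalized parabolic cylindrical systems of \cite{KMS24} into two families that exist in every dimension and have the common generating function \eqref{T}. This function gives the commuting integrals, their quantum counterparts and the separation relations. In three dimensions it shows that the systems, whose integrals are not of a separable type on the configuration space, do separate on the phase space. Section \ref{sec super} shows that they have no fourth independent polynomial integral of any order.

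The construction also gives a further integrable system in $\mathbb{E}_3$. In the cyclic family with $k=1$ and $A_z=0$ the coordinate $z$ decouples. The remaining system on the space $(x,y,r_1)$ has the fields $A=A_0\,\dd x$ and $W=W_0$, the quadratic integral $I_0+I_1$ and the cubic integral $I_1$.

Let us state the limits of these results. For $n\geq4$ we have constructed systems but not classified them, and only three of the $n$ independent integrals obtained are at most quadratic. The system III is extended to $n\geq4$ only for $\nu_0=0$. Otherwise $K$ acquires the terms $Np_j^2/(2\lambda_j)$, and the kinetic energy in \eqref{Hsplit} is no longer Euclidean.

Finally, the assumption $\kappa\neq0$ cannot be dropped from the result on superintegrability. If $b_y=0$ and $b_1b_2=0$, the fields of the system III and its integral $X_2$ in \cite{KMS24} are invariant under the translations along $x$ or under the rotations about the axis $x=\beta$, $y=0$. The corresponding first order integral commutes with $H$ and $X_2$ but not with $X_1$, as the leading terms show, so there are four independent integrals. We have not decided the remaining case $b_y=0$, $b_1b_2\neq0$.

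\appendix
\section{Appendix}\label{app}

We compare the systems of \cite{KMS24}, written in the notation of that paper, with the families of Section \ref{sec fam} for $k=0$. The dilation $(\vec A,W)\mapsto(s\vec A(s\vec x),s^2W(s\vec x))$ gives an equivalent system. It only rescales the parameters, and it replaces $\kappa$ by $s^3\kappa$. We may therefore normalize $\kappa=-1$.

The systems I and II have $\vec B=(\pd_yA_z,-\pd_xA_z,6\kappa y+b_z)$. For the system I, in the shifted coordinates of \cite[Section 3]{KMS24} and with $\omega^2=(1-a)(1+2a)$,
\begin{equation}
\kappa=\frac{\omega b_x}{3a},\quad A_z=-\frac{b_x}{2}(x^2+y^2),\quad x_0=\frac{b\psi}{3a(1-a)},\quad y_0=\frac{c(8a^2+5a-4)}{6a\omega(a+2)} .
\end{equation}
For the system II, where $(\beta,c)\neq(0,0)$,
\begin{equation}
\kappa=b_y,\qquad A_z=b_y(cy-2\beta x),\qquad x_0=\beta,\qquad y_0=\tfrac34c .
\end{equation}
With these definitions of $x_0$ and $y_0$, both potentials satisfy
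\begin{equation}
\begin{split}
W+\tfrac12A_z^2\equiv{}&-\tfrac12\kappa^2(x^4+6x^2y^2+5y^4)+2\kappa^2x_0(x^3+3xy^2)+4\kappa^2y_0y^3\\
&-\kappa b_z(x^2y+y^3-2x_0xy+2y_0x^2)
\end{split}
\end{equation}
modulo the span of $x^2+y^2$, $x$, $y$ and $1$. Moving the origin to $(x_0,y_0)$ and putting $b'=b_z+6\kappa y_0$, we get
\begin{equation}
B^z=6\kappa y+b',\qquad W+\tfrac12A_z^2\equiv-\tfrac12\kappa^2(x^2+y^2)(x^2+5y^2)-\kappa b'y(x^2+y^2).
\end{equation}
The function $A_z$ is a nonconstant element of the same span, and adding a constant to it is a gauge transformation. For $\kappa=-1$ and $g=b'/2$ we thus obtain \eqref{cyc} with $(\rho_1,\theta_1,\delta_1)\neq0$, up to an additive constant in $W$.

For the system III we have $\kappa=b_y$. We move the origin to $x=\beta$ and write $R=x^2+y^2-\beta^2$. The fields become
\begin{align}
\vec B={}&\big(b_1x\,\ee^{-z/\beta},\ \ b_1y\,\ee^{-z/\beta}-b_2\ee^{z/\beta}+2\beta b_y,\ \ 2\beta b_1\ee^{-z/\beta}+6b_yy+b_z\big),\\
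W={}&-\tfrac12\beta^2b_1^2R\,\ee^{-2z/\beta}-\beta b_1\big(R(2b_yy+\tfrac12b_z)+\tfrac12w_3\big)\ee^{-z/\beta}-\beta^2b_1b_2y\notag\\
&-\beta b_2\big(b_y(R+2y^2)+b_zy+\tfrac12w_1\big)\ee^{z/\beta}-\tfrac12\beta^2b_2^2\ee^{2z/\beta}\\
&-\tfrac12b_y^2R(R+4y^2)-b_y\big(b_zRy+\tfrac12w_1R+w_3y\big).\notag
\end{align}
The substitution
\begin{equation}
\begin{split}
&b_y=-1,\qquad b_z=2g,\qquad b_1=-\nu_0/\beta,\qquad b_2=m_0/\beta,\\
&w_1=-2\rho-6\beta^2,\qquad w_3=\delta+2g\beta^2
\end{split}
\end{equation}
turns $\vec B$ into the curl of \eqref{expA}, and $W$ into \eqref{expW} up to an additive constant.

\end{document}
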